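\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DOM}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title[From quasimodes to resonances: sharp bounds]
{From quasimodes to resonances: sharp bounds for exponentially decaying perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study black box operators which approach the free Laplacian exponentially fast at infinity. We show that quasimodes of accuracy $\varepsilon$ can be matched one-to-one with resonances at distance $O(N\varepsilon)$, where $N$ bounds the local number of states in an energy window of length $h$. One can take $N=h^{-n^\sharp}$ under the usual counting hypothesis, and $N=h^{1-n}$ for smooth operators at noncritical energies. The proof rests on a sharp resolvent estimate near resonances. Examples show that the factor $N$ and the range of $\varepsilon$ are optimal.
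\end{abstract}

\maketitle

\section{Introduction}

A wave which stays in a bounded region for a long time should signal a resonance near the real axis. For quasimodes this principle was proved by Stefanov--Vodev \cite{SV}, and refined by Tang--Zworski \cite{TZ} and Stefanov \cite{St99,St05}, when the perturbation is compactly supported or dilation analytic near infinity. Gannot \cite{Ga} extended it to exponentially decaying perturbations with no analyticity. The best quantitative form known to us is \cite[Theorem 3]{St05}. Suppose that $m$ normalized quasimodes of accuracy $\varepsilon$ are supported in a fixed compact set, and remain linearly independent under perturbations of size $\mu$, a power of $h$. Then there are $m$ resonances of depth at most
\[
c(h)=\max\big(Ch^{-n^\sharp-1}\varepsilon/\mu,\ e^{-B/h}\big),
\]
whose real parts are within $c(h)\log(1/h)$ of an interval containing all the energies. Here $n^\sharp$ is the Weyl exponent of the black box. In \cite[Theorem 2]{Ga} the same conclusion holds with $n^\sharp$ replaced by an unspecified exponent, for which the proof gives $3n^\sharp+3$.

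In this paper we find the optimal form of Gannot's theorem. Under his hypotheses, a resonance $r_j$ can be assigned to each quasimode energy $E_j$, with no resonance used more often than its multiplicity, so that
\begin{equation}\label{eq:intro}
|r_j-E_j|\le Ch^{-n^\sharp}\varepsilon/\mu ,
\end{equation}
whenever the right hand side is at most a small multiple of $h$. Compared with \cite{St05}, this gains a full power of $h$, removes the logarithm and the term $e^{-B/h}$, and locates each resonance individually. It is therefore new for compactly supported perturbations as well. The general statement is Theorem \ref{thm:res}. There the quasimodes need not have compact support, and $h^{-n^\sharp}$ is replaced by a bound $N$ for the number of states in a window of length $h$. For smooth operators at noncritical energies $N=h^{1-n}$, which gains a second power of $h$.

The main ingredient is Theorem \ref{thm:resolvent}, a resolvent estimate in the strip of meromorphic continuation. It gives the a priori bound \cite[Theorem 1]{Ga} with the optimal exponent. On the real axis it bounds the weighted resolvent by $CN/S$ at distance $S\le h$ from the resonances. This is an analogue of the inequality of Davies--Simon \cite{DS} for $N\times N$ matrices.

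Theorem \ref{thm:sharp} shows that the factor $N$ cannot be improved in the black box class, in any dimension. In dimension one it also shows that the range of $\varepsilon$ is optimal, and that a polynomial loss occurs for a fixed analytic potential. We do not know whether the loss $h^{1-n}$ is attained by a smooth differential operator when $n\ge2$.

\subsection{Free resolvent}

Fix $\gamma>0$ and $0<a<b$. We use the energy $z=\lambda^2$ as the spectral parameter. Let $\varphi\ge0$ be smooth and equal to $|x|$ for large $|x|$, and put
\[
W=e^{-\gamma\varphi},\qquad R^0(z)=(-h^2\Delta-z)^{-1},\qquad F^0(z)=WR^0(z)W .
\]
For $E\in[a,b]$ and $0<s<2\gamma\sqrt a$ define
\[
\beta=2\gamma\sqrt E,\qquad z_0=E+iTh,\qquad \BB_s=\{z:|z-z_0|<(T+\beta-s)h\},
\]
where $T\ge2$ is fixed in Lemma \ref{lem:CT}. Throughout, $h$ is small and constants are uniform in $h$ and $E$. They may depend on $s$.

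By \cite[Lemma 1.2]{Ga}, the operator $W(-\Delta-\sigma^2)^{-1}W$ continues holomorphically to $\Re\sigma\ge1$, $\Im\sigma>-\gamma+\epsilon$ for each $\epsilon>0$, with norm $O(|\sigma|^{-1})$. Taking $\sigma=\sqrt z/h$, we see that $F^0$ is holomorphic in $\BB_s$ and
\begin{equation}\label{eq:free}
\|F^0(z)\|\le Ch^{-1},\qquad z\in\BB_s .
\end{equation}

\subsection{Black box model}\label{sect:bb}

We work under the hypotheses of \cite{Ga}, which follow \cite{SZ91}. Let $P=P(h)$ be self-adjoint on
\[
\HH=\HH_{R_0}\oplus L^2(\RR^n\setminus B(0,R_0)),
\]
with domain $\DOM$ normed by $\|(P+i)u\|$. Both spaces may depend on $h$. Functions which are constant near $B(0,R_0)$ act on $\HH$ in the usual way, and we take $\varphi=0$ near $B(0,R_0)$. For $\rho\ge R_0$, let $\one_\rho$ be the projection onto $\HH_{R_0}\oplus L^2(B(0,\rho)\setminus B(0,R_0))$.

Elements of $\DOM$ are $H^2$ outside $B(0,R_0)$, and $H^2$ functions vanishing near $B(0,R_0)$ lie in $\DOM$. The operator $\one_{R_0}(P+i)^{-1}$ is compact. Outside $B(0,R_0)$,
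\[
P=-\sum_{i,j}(h\partial_i)a_{ij}(h\partial_j)+V,\qquad |a_{ij}-\delta_{ij}|+|V|\le Ce^{-(2\gamma+\delta_0)|x|},\quad \delta_0>0 .
\]
The coefficients are real, $(a_{ij})$ is uniformly positive definite, and all derivatives of $a_{ij}$ and $V$ are bounded uniformly in $h$. By interpolation, these derivatives are $O(e^{-2\gamma|x|})$. By ellipticity, $\DOM$ maps to the semiclassical space $H^2$ away from $B(0,R_0)$, uniformly in $h$ \cite[Lemma 1.4]{Ga}. We write
\[
R(z)=(P-z)^{-1},\qquad F(z)=WR(z)W,\qquad \Im z>0 .
\]

Call $N=N(h)\ge1$ \emph{admissible} if for all $\rho>R_0$ and $\sigma>0$ there is $C$ such that, for $E\in[a,b]$ and small $h$,
\[
h\,\one_\rho R(E+ih)\ \text{ has at most $CN$ singular values greater than }\sigma .
\]
A \emph{reference operator} on $B(0,\rho)$ is a self-adjoint operator $P^\sharp$, on a Hilbert space containing $\one_\rho\HH$, which agrees with $P$ on elements of $\DOM$ compactly supported in $B(0,\rho)$. In \cite{Ga} it is assumed that a reference operator on a torus satisfies, for some $n^\sharp\ge n$,
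\begin{equation}\label{eq:weyl}
\#\big(\operatorname{spec}P^\sharp\cap[-t,t]\big)\le C(t/h^2)^{n^\sharp/2},\qquad t\ge1 .
\end{equation}

\begin{lem}\label{lem:adm}
\textup{(a)} Suppose that for arbitrarily large $\rho$ there is a reference operator on $B(0,\rho)$ whose spectral projection on every interval of length $h$ in a neighborhood of $[a,b]$ has rank $O(N)$. Then $N$ is admissible.

\textup{(b)} If \eqref{eq:weyl} holds, then $N=h^{-n^\sharp}$ is admissible.
\end{lem}

\begin{proof}
Let $z=E+ih$, and let $\chi=1$ near $B(0,R_0)$ be a cutoff supported where $P=P^\sharp$. Then
\[
\chi R(z)=(P^\sharp-z)^{-1}\big(\chi+[P,\chi]R(z)\big),
\]
and the last factor is $O(1)$. Removing the eigenvalues in $[E-th,E+th]$ from $h(P^\sharp-z)^{-1}$ leaves an operator of norm at most $1/t$. This proves (a), and handles $h\chi R(z)$ in (b). The remaining term $h\one_\rho(1-\chi)R(z)$ is uniformly bounded into the semiclassical space $H^2(B(0,\rho))$. The embedding of this space in $L^2$ has $O(h^{-n})$ singular values above any fixed level.
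\end{proof}

By (a) and the Weyl law with sharp remainder, $N=h^{1-n}$ is admissible when $a_{ij},V$ are smooth on $\RR^n$ and independent of $h$, and $[a,b]$ contains no critical value of $V$ \cite[Chapter 10]{DiSj}. The same holds for the Dirichlet Laplacian outside a smooth obstacle \cite{Se}. From now on $N$ is any admissible function.

\subsection{Meromorphic continuation}

By \cite[Proposition 1.5]{Ga}, $F$ continues meromorphically to each $\BB_s$, with singular Laurent coefficients of finite rank. Its poles are the \emph{resonances}, and the \emph{multiplicity} of a resonance is the rank of the residue. Neither depends on $\varphi$. Since
\begin{equation}\label{eq:upper}
\|F(z)\|\le1/\Im z,\qquad \Im z>0,
\end{equation}
resonances lie in $\Im z\le0$. We record two standard facts.

\begin{lem}\label{lem:CT}
There is $T\ge2$ with the following property. Let $Q\ge0$ be a function which is bounded uniformly in $h$ and constant near $B(0,R_0)$. Then for small $h$,
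\[
\|W^{\pm1}(P-ihQ-z)^{-1}W^{\mp1}\|_{\HH\to\DOM}\le Ch^{-1},\qquad|z-z_0|\le h,
\]
and the same holds for $-h^2\Delta$. Moreover $\|W^{-1}R(z_0)Wv\|\le2\|R(z_0)v\|$ for $v\in\HH$.
\end{lem}

\begin{proof}
We have $W^{\pm1}PW^{\mp1}=P+hB_\pm$, where $B_\pm$ and their adjoints are first order operators, uniformly bounded from $\DOM$ to $\HH$. For small $h$,
\[
\|(P-ihQ-z)^{-1}\|_{\HH\to\DOM}\le C_0/((T-1)h),
\]
with $C_0$ independent of $T$ and $Q$. So for large $T$ we can invert $P+hB_\pm-ihQ-z$ by a Neumann series. Finally $v'=W^{-1}R(z_0)Wv$ satisfies $v'=R(z_0)v-hR(z_0)B_-v'$, and $\|hR(z_0)B_-\|\le1/2$ for large $T$.
\end{proof}

\begin{lem}\label{lem:mult}
Let $\sum_{j=1}^kA_j(z-r)^{-j}$, with $A_k\ne0$, be the singular part of $F$ at a resonance $r$. Then $\ker A_1\subset\ker A_j$ for all $j$, and $k\le\rank A_1$.
\end{lem}

\begin{proof}
The operators $U=WR(z_0)W^{-1}$ and $U'=W^{-1}R(z_0)W$ are resolvents, so they are injective with dense range. The resolvent identity continues to
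\begin{equation}\label{eq:resid}
F(z)-F(z_0)=(z-z_0)UF(z)=(z-z_0)F(z)U'.
\end{equation}
Hence $A_j=U((r-z_0)A_j+A_{j+1})=((r-z_0)A_j+A_{j+1})U'$. The first equality gives $A_{j+1}=HA_j$ with $H=U^{-1}-(r-z_0)$. The second gives $\ran A_{j+1}\subset\ran A_j$. Thus $H$ is a nilpotent endomorphism of $\ran A_1$ with $H^{k-1}\ne0$.
\end{proof}

\section{Resolvent estimates}

We first show that adding an absorbing term of size $h$ on a large ball removes all resonances from $\BB_s$. Restoring this term is a perturbation of essentially rank $N$, which gives a bound by $e^{CN}$ away from resonances. We then combine this bound with \eqref{eq:upper}. Related counting estimates in domains of size $h$, for compactly supported or dilation analytic perturbations, are due to Petkov--Zworski \cite{PZ} and Bony \cite{Bo}.

\subsection{An absorbing operator}

The next proof uses an escape function of size $\log(1/h)$, as in \cite{Ma,SZ07}. In place of complex scaling we use the three circles theorem. We use the Weyl calculus and the sharp G\aa rding inequality as in \cite[Chapter 4]{Zw}.

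\begin{prop}\label{prop:abs}
For each $s$ there is $Q_0\in C_c^\infty(\RR^n)$, nonnegative and constant near $B(0,R_0)$, with the following property. If $\widetilde R(z)=(P-ihQ_0-z)^{-1}$, then $\widetilde F(z)=W\widetilde R(z)W$ continues holomorphically to $\BB_s$, and $\|\widetilde F(z)\|\le Ch^{-1}$ there.
\end{prop}

\begin{proof}
$(1)$ \emph{The escape function.} Let $P'$ be an extension of the exterior differential operator to $\RR^n$, with the same properties, and let $p=\sum a_{ij}\xi_i\xi_j+V$. Take $\theta\in C_c^\infty(B(0,2);[0,1])$ equal to $1$ on $B(0,1)$. For small $\sigma>0$, take $0\le\psi\le1$ smooth, equal to $1$ for $|\xi|\le\sqrt E+\sigma$ and to $0$ for $|\xi|\ge\sqrt E+2\sigma$. With $\rho_0$ and $\Lambda$ large constants and $L=\Lambda\log(1/h)$, set
\[
G=\frac{\gamma}{\sqrt E+2\sigma}\,(x\cdot\xi)\,\psi(\xi)\big(\theta(x/L)-\theta(x/\rho_0)\big).
\]
Then $|G|\le\gamma|x|$, and all derivatives of $G$ are $O(L)$. Since $\partial_xp$ decays exponentially, $H_pG$ is bounded with all derivatives, uniformly in $h$ and $\Lambda$. If $2\rho_0\le|x|\le L$ and $|p-E|\le\sigma^2$, then
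\[
H_pG=\frac{\gamma\big(2|\xi|^2+O(|x|e^{-2\gamma|x|})\big)}{\sqrt E+2\sigma}\ge\beta-s/4,
\]
once $\sigma$ is fixed small and $\rho_0$ large. Fix a constant $\kappa\ge\beta+\sup|H_pG|$ and put
\[
Q_0=\kappa\,\theta(x/2\rho_0),\qquad Q_L=Q_0+\kappa\big(1-\theta(2x/L)\big).
\]
By ellipticity, there is $C$ such that on all of $\RR^{2n}$,
\begin{equation}\label{eq:escape}
H_pG+Q_L+C(p-E)^2\langle\xi\rangle^{-4}\ge\beta-s/4 .
\end{equation}

$(2)$ \emph{Conjugation.} Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=0$ near $B(0,R_0)$ and $\chi_1=1$ near $\{|x|\ge\rho_0\}$. Then $g=\chi_1G^w\chi_1$ is self-adjoint on $\HH$ with norm $O(L)$, and maps $\HH$ to $\DOM$. Put $P_L=P-ihQ_L$. Commutators of $P_L$ with $g$ involve only $P'-ihQ_L$, and the $k$-fold commutator is $O((hL)^k)$ on $\HH$ for $k\ge1$. Since $e^{\|g\|}\le h^{-C}$, Taylor's formula of high order gives
\[
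P_g:=e^{-g}P_Le^{g}=P-ih\big(\chi_1(H_pG)^w\chi_1+Q_L\big)+O_{\HH\to\HH}(h^{3/2}).
\]
Let $u\in\DOM$. Apply the sharp G\aa rding inequality and \eqref{eq:escape} to $\chi_1u$, and use $Q_L\ge\beta$ on $\supp\chi_2$. This gives
\[
\big\langle(\chi_1(H_pG)^w\chi_1+Q_L)u,u\big\rangle\ge(\beta-s/4-Ch)\|u\|^2-C\|(P-E)u\|^2 .
\]
For $z\in\BB_{s/2}$ and $f=(P_g-z)u$ we have $\|(P-E)u\|\le\|f\|+Ch\|u\|$ and $\Im z\ge-(\beta-s/2)h$. Therefore
\[
\|f\|\,\|u\|\ge-\Im\langle f,u\rangle\ge(s/4-Ch^{1/2})h\|u\|^2-Ch\|f\|^2,
\]
so $\|u\|\le Ch^{-1}\|f\|$. As $P_g-z_0$ is invertible and $\BB_{s/2}$ is connected, $P_g-z$ is invertible throughout $\BB_{s/2}$, with inverse $O(h^{-1})$.

Next we claim that $\|We^{\pm g}\|\le C$. Let $\phi=\varphi\,\theta(x/2L)$. Then $|G|\le\gamma\phi+C$, so $\pm g\le\gamma\phi+C$ as operators, by the sharp G\aa rding inequality. The Taylor argument above gives $e^{-t\gamma\phi}ge^{t\gamma\phi}=g+O(hL^2)$ for $0\le t\le1$. Hence $w(t)=e^{-t\gamma\phi}e^{\pm tg}v$ satisfies $\partial_t\|w\|^2\le C\|w\|^2$. Since $\phi\le\varphi$, the claim follows. Thus
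\[
F_L(z):=W(P_L-z)^{-1}W=We^g(P_g-z)^{-1}e^{-g}W
\]
is holomorphic and $O(h^{-1})$ in $\BB_{s/2}$. For $|z-z_0|\le h$, Lemma \ref{lem:CT} gives
\begin{equation}\label{eq:close}
\widetilde F-F_L=-ih\,W(P_L-z)^{-1}\,(Q_L-Q_0)W\;W^{-1}\widetilde R(z)W=O(h^{\gamma\Lambda/2-1}).
\end{equation}

$(3)$ \emph{Continuation.} Extend $\widetilde R$, $F_L$ and $R^0$ by zero to $\HH_{R_0}\oplus L^2(\RR^n)$. Let $\mathcal A=-h^2\Delta\,\chi_1-\chi_1(P-ihQ_0)$. This is a second order semiclassical operator, supported away from $B(0,R_0)$, with coefficients $O(e^{-2\gamma|x|})$. We have
\[
\widetilde R(z_0)-R^0(z_0)=(1-\chi_1)\widetilde R(z_0)-R^0(z_0)(1-\chi_1)+R^0(z_0)\mathcal A\widetilde R(z_0),
\]
so by Lemma \ref{lem:CT},
\[
\Gamma:=W^{-1}\big(\widetilde R(z_0)-R^0(z_0)\big)W^{-1}=O(h^{-2}).
\]
Write $\zeta=z-z_0$ and
\[
\Sigma=W^2+\zeta\widetilde F,\qquad\Sigma_0=W^2+\zeta F^0,\qquad\Sigma_L=W^2+\zeta F_L .
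\]
For $|\zeta|\le h$ we have $I+\zeta\widetilde R(z)=(I-\zeta\widetilde R(z_0))^{-1}$, and likewise for $R^0$. Hence $\Sigma-\Sigma_0=\zeta\Sigma\Gamma\Sigma_0=\zeta\Sigma_0\Gamma\Sigma$. It follows that $I+\zeta\Sigma\Gamma$ is the inverse of $I-\zeta\Sigma_0\Gamma$, and that
\begin{equation}\label{eq:LS}
\widetilde F=F^0+(I-\zeta\Sigma_0\Gamma)^{-1}\Sigma_0\Gamma\Sigma_0 .
\end{equation}
Consider the two errors
\[
(I+\zeta\Sigma_L\Gamma)(I-\zeta\Sigma_0\Gamma)-I,\qquad(I-\zeta\Sigma_0\Gamma)(I+\zeta\Sigma_L\Gamma)-I .
\]
They are holomorphic and $O(h^{-2})$ in $\BB_{s/2}$ by \eqref{eq:free}. They are $O(h^{\gamma\Lambda/2-2})$ for $|\zeta|\le h$ by \eqref{eq:close}. By the three circles theorem they are $O(h)$ in $\BB_{3s/4}$, if $\Lambda$ is large. So $I-\zeta\Sigma_0\Gamma$ is invertible there, with inverse $O(h^{-1})$, and \eqref{eq:LS} continues $\widetilde F$ holomorphically to $\BB_{3s/4}$ with norm $O(h^{-3})$. Finally, apply the three circles theorem to $\widetilde F-F_L$, using \eqref{eq:close} again. For large $\Lambda$ this difference is $O(1)$ in $\BB_s$.
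\end{proof}

\subsection{Estimating the determinant}

We will use the following fact. Let $q(z)=\prod_{l=1}^\nu(z-\zeta_l)/h$. Then every interval of length $\ell h$ in $(0,\infty)$ contains a radius $t$ such that
\begin{equation}\label{eq:cheb}
|q(z)|\ge(\ell/4)^\nu\quad\text{for }|z-z_0|=t .
\end{equation}
Indeed $|z-\zeta_l|\ge\big|t-|\zeta_l-z_0|\big|$, and by Chebyshev's theorem a monic polynomial of degree $\nu$ has modulus at least $(\ell h/4)^\nu$ somewhere on such an interval.

\begin{prop}\label{prop:det}
There is a polynomial $q(z)=\prod_{l=1}^\nu(z-\zeta_l)/h$, with $\nu\le CN$, such that $qF$ is holomorphic in $\BB_s$ and
\[
\|q(z)F(z)\|\le h^{-1}e^{CN},\qquad z\in\BB_s .
\]
The disc $\BB_s$ contains at most $CN$ resonances, counted with multiplicity.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:abs} on $\BB_{s/4}$. Put $Z=ihQ_0W^{-2}$ and $K(z)=Z\widetilde F(z)$. For $\Im z>0$ the resolvent identity gives
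\[
F=\widetilde F(I+K)^{-1},\qquad(I+K)^{-1}=I-ZF .
\]
In particular $(I+K(z_0))^{-1}=O(1)$. Choose $\chi\in C_c^\infty(B(0,\rho))$ equal to $1$ on $\supp Q_0$. By Lemma \ref{lem:CT},
\begin{align*}
Y&:=(P-E-ih)\chi\widetilde R(z_0)W^{-1}\\
&\phantom{:}=\chi W^{-1}+\big(ih(Q_0+T-1)\chi+[P,\chi]\big)\widetilde R(z_0)W^{-1}=O(1).
\end{align*}
Since $\widetilde F(z)=W\widetilde R(z_0)W^{-1}\Sigma(z)$, where $\Sigma=W^2+(z-z_0)\widetilde F=O(1)$, we obtain
\[
K(z)=iQ_0W^{-1}\cdot h\one_\rho R(E+ih)\cdot Y\Sigma(z),\qquad z\in\BB_{s/4}.
\]
Truncate the singular value decomposition of the middle factor. By admissibility,
\[
K(z)=XY_1(z)+K_2(z),\qquad\|K_2(z)\|\le1/2,
\]
where $X:\CC^k\to\HH$ and $Y_1(z):\HH\to\CC^k$ are $O(1)$, $k\le CN$, and $Y_1,K_2$ are holomorphic. Put $Y_2=Y_1(I+K_2)^{-1}$ and $\mathcal M(z)=I+Y_2(z)X$, a $k\times k$ matrix. Then $I+K=(I+XY_2)(I+K_2)$, and so
\begin{equation}\label{eq:finite}
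F=\widetilde F(I+K_2)^{-1}\big(I-X\mathcal M^{-1}Y_2\big).
\end{equation}
We have $\mathcal M=O(1)$ in $\BB_{s/4}$, while $\mathcal M^{-1}=I-Y_2(I+XY_2)^{-1}X$ is $O(1)$ at $z_0$. Hence $D=\det\mathcal M$ satisfies $|D|\le e^{CN}$ and $|D(z_0)|\ge e^{-CN}$. Since $\|D\mathcal M^{-1}\|\le\|\mathcal M\|^{k-1}$, we also have $\|DF\|\le h^{-1}e^{CN}$.

By Jensen's formula, $D$ has $\nu\le CN$ zeros $\zeta_l$ in $\BB_{s/2}$. Define $q$ by these zeros. By \eqref{eq:cheb} and the maximum principle, $|D/q|\le e^{CN}$ in $\BB_{s/2}$. This quotient has no zeros there, and its modulus at $z_0$ is at least $e^{-CN}$. Harnack's inequality gives $|D/q|\ge e^{-CN}$ in $\BB_s$, which proves the bound on $qF$. Finally, by \eqref{eq:finite} and the local Smith normal form of $\mathcal M$, the rank of a residue of $F$ is at most the order of vanishing of $D$.
\end{proof}

\subsection{Reflection}

We now multiply by a Blaschke product, with the poles reflected in a line just above the real axis. Stefanov used such products to study clusters of resonances \cite{St03}. Here the maximum principle is applied on the scale $h$, however close the poles are to the axis.

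\begin{lem}\label{lem:refl}
Let $0<s<\gamma\sqrt a/2$. Let $f(z)$ be either $F(z)$, or $F(z)v$ with $\|v\|\le1$. Let $r_1,\dots,r_k$ be the poles of $f$ in $\BB_s$, repeated according to their order. Then $k\le CN$. If $0<\tau\le h$, $z\in\BB_{3s}$ and $\Im z\le\tau$, then
\[
\|f(z)\|\le\frac1\tau\,e^{CN(\tau-\Im z)/h}\prod_{l=1}^k\Big(1+\frac{2(\tau-\Im z)}{|z-r_l|}\Big).
\]
\end{lem}

\begin{proof}
The bound on $k$ follows from Proposition \ref{prop:det}. By that proposition and \eqref{eq:cheb}, there is $s'\in[3s/2,2s]$ such that $\|f\|\le h^{-1}e^{CN}$ on $\partial\BB_{s'}$. Let
\[
B(z)=\prod_{l=1}^k\frac{z-r_l}{z-\bar r_l-2i\tau}.
\]
Since $\Im r_l\le0$, this is holomorphic with $|B|\le1$ in $\Im z\le\tau$. So $u=\log\|\tau Bf\|$ is subharmonic near the closure of $\BB_{s'}\cap\{\Im z<\tau\}$. On the flat part of the boundary $u\le0$ by \eqref{eq:upper}, and on the circular part $u\le CN$. Hence $u\le CN$ in the whole region.

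If $z\in\BB_{3s}$ and $\Im z\le\tau$, the lower half-disc of radius $sh$ centered at $\Re z+i\tau$ lies in this region. At depth $t<sh$ below the center, the harmonic measure of the semicircle is $\frac4\pi\arctan(t/sh)$. Therefore $u(z)\le CN(\tau-\Im z)/h$ when $\tau-\Im z<sh$. For the other values of $z$ this bound follows from $u\le CN$. To finish, note that $|z-\bar r_l-2i\tau|\le|z-r_l|+2(\tau-\Im z)$.
\end{proof}

This leads to our main resolvent estimate.

\begin{theo}\label{thm:resolvent}
Let $N$ be admissible and $0<s<\gamma\sqrt a$. There is $C$ such that the following holds for small $h$. Suppose that
\[
a\le\Re z\le b,\qquad-(2\gamma\sqrt{\Re z}-s)h\le\Im z\le h .
\]
Let $r_1,\dots,r_k$ be the resonances with $|r_l-z|<sh/2$, repeated according to multiplicity, and let $y=\max(0,-\Im z)$. Then $k\le CN$ and
\begin{equation}\label{eq:main}
\|F(z)\|\le C\Big(\frac Nh+\sum_{l=1}^k\frac1{|z-r_l|}\Big)\,e^{CNy/h}\prod_{l=1}^k\Big(1+\frac{2y}{|z-r_l|}\Big).
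\end{equation}
In particular, if $0<S\le h$ and $|z-r_l|\ge S$ for all $l$, then
\begin{equation}\label{eq:apriori}
\|F(z)\|\le h^{-1}e^{CN\log(2h/S)},\qquad\text{and}\qquad\|F(z)\|\le CN/S\ \text{ if }\Im z\ge0 .
\end{equation}
\end{theo}

\begin{proof}
Take $E=\Re z$. The bound on $k$ is in Proposition \ref{prop:det}. Apply Lemma \ref{lem:refl} with $s/4$ in place of $s$. By Lemma \ref{lem:mult}, orders may be replaced by multiplicities. The poles at distance at least $sh/2$ from $z$ contribute at most $e^{CN(\tau-\Im z)/h}$ to the product. So for some $C_1\ge1$, and all $\tau\in(0,h]$ with $\tau\ge\Im z$,
\[
\|F(z)\|\le\frac{e^{\tau\Theta}}\tau\,e^{C_1Ny/h}\prod_{l=1}^k\Big(1+\frac{2y}{|z-r_l|}\Big),\qquad\Theta=\frac{C_1N}h+\sum_{l=1}^k\frac2{|z-r_l|}.
\]
If $\Im z\le1/\Theta$, take $\tau=1/\Theta$. Otherwise use \eqref{eq:upper}. This proves \eqref{eq:main}, and \eqref{eq:apriori} follows since $k\le CN$.
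\end{proof}

\section{From quasimodes to resonances}

In \cite{TZ,St99,St05,Ga}, resonances are produced by a semiclassical maximum principle. We use Lemma \ref{lem:refl} instead. To count multiplicities we follow Stefanov \cite{St99} in discarding a finite-dimensional space associated with the nearby poles. We treat all the quasimodes at once, and use Hall's marriage theorem to obtain the matching. Throughout this section $c_0=\min(1,\gamma\sqrt a)$.

\subsection{Quasimodes}

For a single quasimode no assumption on the support is needed.

\begin{prop}\label{prop:single}
Let $E\in[a,b]$ and $0<d\le c_0h$. If there is no resonance in $|z-E|<d$, then
\[
d\,\|Wu\|^2\le CN\,\|(P-E)u\|\,\|u\|,\qquad u\in\DOM .
\]
\end{prop}

\begin{proof}
By \eqref{eq:apriori} and \eqref{eq:upper}, $\|F(E+i\tau)\|\le CN/d$ for all $\tau>0$. Hence
\[
\|WR(E+i\tau)\|^2=\tau^{-1}\|\Im F(E+i\tau)\|\le CN/(\tau d).
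\]
Applying $WR(E+i\tau)$ to $(P-E-i\tau)u$ gives
\[
\|Wu\|^2\le CN(\tau d)^{-1}\big(\|(P-E)u\|+\tau\|u\|\big)^2 .
\]
Now optimize in $\tau$.
\end{proof}

For families, fix $\rho>R_0$ and $0\le\eta<1$, and let $|\cdot|$ be either the $\ell^1$ or the $\ell^2$ norm on $\CC^m$. We call $u_1,\dots,u_m\in\DOM$ a \emph{family of quasimodes} with energies $E_j\in[a,b]$ and accuracy $\varepsilon>0$ if, for all $c\in\CC^m$,
\begin{equation}\label{eq:family}
\begin{gathered}
\Big\|\one_\rho\sum c_ju_j\Big\|\ge|c|,\qquad\Big\|(1-\one_\rho)\sum c_ju_j\Big\|\le\eta|c|,\\
\Big\|\sum c_j(P-E_j)u_j\Big\|\le\varepsilon|c| .
\end{gathered}
\end{equation}
For example, suppose the $u_j$ are orthonormal, and every vector in their span has at least a fixed fraction $\vartheta>1/2$ of its mass in $B(0,\rho)$. Then the first two conditions hold for $u_j/\sqrt\vartheta$ with the $\ell^2$ norm.

\subsection{Lower bounds on the number of resonances}

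\begin{theo}\label{thm:res}
Let $P$ satisfy the black box hypotheses of Section \ref{sect:bb}, let $N$ be admissible, and fix $\rho>R_0$ and $0\le\eta<1$. There are $C,h_0>0$ such that the following holds for $h<h_0$. Let $u_1,\dots,u_m$ be a family of quasimodes with energies $E_j\in[a,b]$ and accuracy $\varepsilon$, and let $M\ge\max_j\|u_j\|$. Suppose that
\[
d:=C(N+\log M)\,\varepsilon\le c_0h .
\]
Then there are resonances $r_1,\dots,r_m$, none listed more often than its multiplicity, such that
\[
|r_j-E_j|<d,\qquad j=1,\dots,m .
\]
\end{theo}

\begin{proof}
Note that $M\ge1$ by \eqref{eq:family}. Choose $\varphi=0$ on $B(0,\rho)$, so that $W\one_\rho=\one_\rho$. We assume that the conclusion fails for some $d\le c_0h$, and show that $d\le C'(N+\log M)\varepsilon$ with $C'$ independent of $d$. The theorem then holds with any $C>C'$.

$(1)$ \emph{A pole-free vector.} By Hall's theorem there is a set $J$ of indices such that
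\[
\Omega=\bigcup_{j\in J}\{|z-E_j|<d\}
\]
contains fewer than $\#J$ resonances, counted with multiplicity. Take $J$ minimal with this property. Let $I$ be an interval of length $h$, and let $J_I=\{j\in J:E_j\in I\}$. Removing one index from $J_I$ leaves a proper subset of $J$. By minimality, $\#J_I-1$ is at most the number of resonances within $d$ of $I\cap[a,b]$. Proposition \ref{prop:det} then gives
\begin{equation}\label{eq:density}
\#J_I\le CN .
\end{equation}
By counting dimensions, there is $c\ne0$ supported in $J$ such that
\[
v=\one_\rho\sum c_ju_j
\]
is annihilated by every residue of $F$ in $\Omega$. By Lemma \ref{lem:mult}, $F(z)v$ is holomorphic in $\Omega$.

$(2)$ \emph{An a priori bound.} For $j\in J$ put $z_j=E_j+iTh$ and $v_j=W^{-1}R(z_j)Wv$. By \eqref{eq:resid},
\[
F(z)v=W^2v_j+(z-z_j)F(z)v_j .
\]
So $F(z)v_j$ has no poles in $|z-E_j|<d$. Apply Lemma \ref{lem:refl} to it, with $E=E_j$, $s=\gamma\sqrt a/4$ and $\tau=d$. For $|z-E_j|\le d/2$ each factor of the product is at most $7$, so $\|F(z)v_j\|\le d^{-1}e^{CN}\|v_j\|$. By Lemma \ref{lem:CT},
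\[
b_j:=\sup_{|z-E_j|\le d/2}\|F(z)v\|\le d^{-1}e^{CN}\,h\|R(z_j)v\| .
\]
The spectral theorem and \eqref{eq:density} give
\[
\sum_{j\in J}h^2\|R(z_j)v\|^2\le\sup_{x\in\RR}\sum_{j\in J}\frac{h^2}{(x-E_j)^2+h^2}\,\|v\|^2\le CN\|v\|^2 .
\]
Therefore
\begin{equation}\label{eq:bj}
\Big(\sum_{j\in J}b_j^2\Big)^{1/2}\le d^{-1}e^{CN}\|v\| .
\end{equation}

$(3)$ \emph{Averaging in time.} Let $\tau=d/8$ and $\Phi_j=i\tau(P-E_j+i\tau)^{-1}$. For $l\ge1$,
\[
\Phi_j^l=\int_0^\infty e^{it(P-E_j)}\,\frac{\tau^lt^{l-1}e^{-\tau t}}{(l-1)!}\,dt ,
\]
an average against a probability measure which does not depend on $j$. So for any vectors $y_j$,
\begin{equation}\label{eq:average}
\Big\|\sum c_j\Phi_j^ly_j\Big\|\le\sup_t\Big\|\sum c_je^{-itE_j}y_j\Big\| .
\end{equation}
Since $I-\Phi_j=(i\tau)^{-1}\Phi_j(P-E_j)$, we have for every $k\ge1$
\[
u_j=\Phi_j^k\one_\rho u_j+\Phi_j^k(1-\one_\rho)u_j+\frac1{i\tau}\sum_{l=1}^k\Phi_j^l(P-E_j)u_j .
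\]
Multiply by $c_j$, sum over $j$, and pair with $v$. The norm $|c|$ is unchanged by the phases $e^{-itE_j}$, so \eqref{eq:family} and \eqref{eq:average} give
\[
\|v\|^2\le M\sum_{j\in J}|c_j|\,\|\one_\rho(\Phi_j^*)^kv\|+\Big(\eta+\frac{k\varepsilon}\tau\Big)|c|\,\|v\| .
\]
Cauchy's inequality on the circle of radius $2\tau$ about $E_j+i\tau$ gives
\[
\|\one_\rho(\Phi_j^*)^kv\|\le\frac{\tau^k}{(k-1)!}\,\|F^{(k-1)}(E_j+i\tau)v\|\le2^{1-k}\tau b_j .
\]
Now use the Cauchy--Schwarz inequality, \eqref{eq:bj} and $\|v\|\ge|c|$. We obtain
\[
1\le2^{-k}Me^{C_1N}+\eta+8k\varepsilon/d ,
\]
with $C_1$ independent of $d$ and $k$. Let $k$ be the least positive integer for which the first term is at most $(1-\eta)/2$. Then $k\le C(N+\log M)$ and $d\le16k\varepsilon/(1-\eta)$, as required.
\end{proof}

Under the hypotheses of \cite[Theorem 2]{Ga} we obtain \eqref{eq:intro}.

\begin{cor}
Assume \eqref{eq:weyl}. Let $u_1,\dots,u_m\in\DOM$ be unit vectors supported in a fixed compact set, with $\|(P-E_j)u_j\|\le\varepsilon$ and $E_j\in[a,b]$. Suppose that $v_1,\dots,v_m$ are linearly independent whenever $\|v_j-u_j\|<\mu$ for all $j$, where $\mu$ is bounded below by a fixed power of $h$. There is $C$ such that if $h$ is small and $Ch^{-n^\sharp}\varepsilon/\mu\le c_0h$, then \eqref{eq:intro} holds for resonances $r_1,\dots,r_m$, none listed more often than its multiplicity.
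\end{cor}

\begin{proof}
Use the $\ell^1$ norm. Let $c\ne0$ and $u=\sum c_ju_j$, and write $c_j=|c_j|e^{i\alpha_j}$. The vectors $v_j=u_j-e^{-i\alpha_j}u/|c|$ satisfy $\sum c_jv_j=0$, so $\|u\|\ge\mu|c|$. Thus the $u_j/\mu$ satisfy \eqref{eq:family} with $\eta=0$ and accuracy $\varepsilon/\mu$. Apply Theorem \ref{thm:res} with $N=h^{-n^\sharp}$ and $M=1/\mu$, noting that $\log M\le CN$.
\end{proof}

\section{Optimality}

We finish with three examples. The first uses the translation representation of Lax--Phillips \cite{LP}, and the second is built on the extremal matrix of Davies--Simon \cite{DS}. Here a quasimode of accuracy $\varepsilon$ is a unit vector $u\in\DOM$, supported in a fixed compact set, with $\|(P-E)u\|\le\varepsilon$. We take $[a,b]=[1/2,2]$ and any $\gamma>0$.

\begin{theo}\label{thm:sharp}
In \textup{(a)} and \textup{(b)}, let $N(h)\ge\max(N_0,h^{1-n})$ be an integer, where $N_0$ is an absolute constant. The operators in these two parts equal $-h^2\Delta$ outside the black box, have $N$ admissible, and satisfy \eqref{eq:weyl} if $N=O(h^{-n^\sharp})$.

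\textup{(a)} Let $n=1$ and $0<\delta\le2\gamma h$. There is an operator with a quasimode of accuracy $C\delta/N$ at $E=1$, whose resolvent has its only pole in $\Re\lambda>0$ at $\lambda=1-i\delta$. Moreover
\[
\|F(\lambda^2)\|\ge\delta^{-1}(\delta/S)^N
\]
when $\lambda^2$ lies in the strip of Theorem \ref{thm:resolvent} and $S=|\lambda-1+i\delta|\le\delta/2$.

\textup{(b)} Let $n\ge1$, and let $\delta>0$ be sufficiently small depending on $h$. There is an operator with a quasimode of accuracy $C\delta/N$ at $E=1$, and no resonance in $|z-1|\le\delta/2$.

\textup{(c)} Let $n=1$ and $P=-h^2\partial_x^2+e^{-x^{2k}}$, where $k\ge2$ is an integer. Then $N=h^{-\frac12+\frac1{2k}}$ is admissible. There is a quasimode of accuracy $Ch/N$ at $E=1+h$, and no resonance in $|z-E|<h/C$.
\end{theo}

Each part shows that $N$ cannot be replaced by $o(N)$ in Theorem \ref{thm:res}. Taking $N=\lfloor h^{-n^\sharp}\rfloor$ shows the same for $h^{-n^\sharp}$ in \eqref{eq:intro}. With $\delta=2\gamma h$, part (a) gives a quasimode of accuracy $O(h/N)$ and no resonance in the strip at all, so the range of $\varepsilon$ is optimal. With $\delta=\gamma h/2$ it shows that the exponent $N\log(2h/S)$ in \eqref{eq:apriori} is optimal up to a constant.

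\begin{proof}
We give polynomials in $w$ the norm of $L^2$ of the unit circle, with normalized measure. Let
\[
f_0(w)=\sum_{l=0}^{N-3}(-w)^l\sin\frac{\pi(l+1)}{N-1},\qquad f=(1-w)^2f_0 .
\]
Then $\|f_0\|^2=(N-1)/2$, and the coefficients of $(1+w)f_0$ are $O(1/N)$. Since $(1-w)^2=4+(w-3)(1+w)$, we have for large $N$
\begin{equation}\label{eq:poly}
\|(1+w)f_0\|\le CN^{-1}\|f\| .
\end{equation}

(a) Put $\lambda_*=1-i\delta$ and
\[
w=\frac{\xi-\bar\lambda_*}{\xi-\lambda_*},\qquad e_l=\sqrt{\frac\delta\pi}\,\frac{w^l}{\xi-\lambda_*},\qquad\mathcal K=\operatorname{span}(e_0,\dots,e_{N-1}).
\]
The $e_l$, $l\ge0$, form an orthonormal basis of the Hardy space $H^2_+$ of the upper half-plane. Hence $L^2(\RR_\xi)=H^2_-\oplus\mathcal K\oplus w^NH^2_+$. Let $\mathcal F$ be the unitary transform with kernel $(2\pi h)^{-1/2}e^{ix\xi/h}$. Identify $\HH=\mathcal K\oplus L^2(\RR_x)$ with $L^2(\RR_\xi)$ by
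\[
(y,u)\mapsto\mathcal F(1_{x<0}u)+y+w^N\mathcal F(1_{x>0}u),
\]
and let $P$ be multiplication by $\xi^2$. If $U$ is the image of $(y,u)$, then $u=\mathcal F^{-1}U$ on $x<0$ and $u=\mathcal F^{-1}(w^{-N}U)$ on $x>0$. So $P$ acts as $-h^2\partial_x^2$ away from $x=0$.

Also, $P$ agrees with $0\oplus(-h^2\partial_x^2)$ on the pairs $(0,u)$ with $u\in H^2$ and $u(0)=u'(0)=0$. The resolvents of these two operators therefore differ by rank at most $N+2$, and the same is true of their reference operators on a circle. It follows that $P$ is a black box operator with $\HH_{R_0}=\mathcal K\oplus L^2(-1,1)$, and that it has the stated counting properties.

Let $U_1,U_2$ be the images of compactly supported elements of $\HH$. Then $\phi=U_1\overline{U_2}$ extends meromorphically from $\RR$ to $\CC$, with poles only at $\lambda_*$ and $\bar\lambda_*$. By the residue theorem, the continuation of $\langle R(\lambda^2)U_1,U_2\rangle$ to $\Re\lambda>0$, $\Im\lambda<0$ is
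\[
\int_\RR\frac{\phi(\xi)}{\xi^2-\lambda^2}\,d\xi+\frac{\pi i}\lambda\big(\phi(\lambda)+\phi(-\lambda)\big).
\]
There are no poles on the positive real axis, so the only possible pole is $\lambda_*$. For $U_1=e_{N-1}$ and $U_2=e_0$ we have $\phi(\xi)=\frac\delta\pi(\xi-\bar\lambda_*)^{N-2}(\xi-\lambda_*)^{-N}$. If $|\lambda-\lambda_*|=S\le\delta/2$, then
\[
|\phi(\lambda)|\ge(\pi\delta)^{-1}(3/2)^{N-2}(\delta/S)^N,
\]
while the integral and $\phi(-\lambda)$ are $O(1/\delta)$. This gives the lower bound on $F$ for $N\ge N_0$.

Finally $e_0f(w)$ belongs to $\mathcal K$ and has norm $\|f\|$. Since $\xi-1=i\delta(1+w)/(1-w)$,
\[
(\xi^2-1)e_0f=e_0\big(2i\delta(1-w)-\delta^2(1+w)\big)(1+w)f_0 .
\]
By \eqref{eq:poly}, $e_0f/\|f\|$ is the required quasimode.

(b) Identify $\CC^N$ with the polynomials of degree less than $N$. Let $\mathsf S$ be multiplication by $w$ modulo $w^N$, and let $e=(1,\dots,1)$. The matrix $\mathsf A=-i(I+\mathsf S)(I-\mathsf S)^{-1}$ has $-i$ as its only eigenvalue, and $\Im\mathsf A=-ee^*$. Choose $\psi\in C_c^\infty(B(0,1))$, depending on $h$, so that the continuation of $g(z)=\langle R^0(z)\psi,\psi\rangle$ has $\Im g(1)=1$. Then $A=\mathsf A+g(1)ee^*$ is Hermitian. On $\CC^N\oplus L^2(\RR^n)$ define
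\[
P(y,u)=\big(y+\delta Ay+\sqrt\delta\,\langle u,\psi\rangle e,\ -h^2\Delta u+\sqrt\delta\,\langle y,e\rangle\psi\big).
\]
This is a self-adjoint perturbation of $0\oplus(-h^2\Delta)$ of rank at most $N+1$, which gives the counting properties. By the Schur complement formula, a resonance $z=1+\delta t$ satisfies
\[
\det\big(A-t-g(1+\delta t)ee^*\big)=0 .
\]
As $\delta\to0$ this determinant tends to $(-i-t)^N$, uniformly for $|t|\le1/2$. So there are no such resonances for small $\delta$. On the other hand $\langle f,e\rangle=f(1)=0$. Hence $(P-1)(f,0)=(\delta\mathsf Af,0)$, where $\mathsf Af=-i(1-w)(1+w)f_0$. Now apply \eqref{eq:poly}.

(c) Write $V=e^{-x^{2k}}$. Take the Dirichlet realization on $[-\rho,\rho]$ as the reference operator. Its number of eigenvalues below $E$ is the number of zeros of a solution, and equals
\[
\frac1{\pi h}\int_{-\rho}^\rho(E-V)_+^{1/2}\,dx+O(\log(1/h)),\qquad 1/4\le E\le4 .
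\]
Indeed, where $E-V\ge h^2$ the Pr\"ufer angle has derivative $(E-V)^{1/2}/h+O(|V'|/(E-V))$, and $V$ is monotone on each half-line. Where $E-V<h^2$ there are $O(1)$ zeros, by Sturm comparison. So the number of eigenvalues in $[E,E+h]$ is at most
\begin{align*}
C\int_{-\rho}^\rho\frac{dx}{(|E-V|+h)^{1/2}}+C\log\frac1h&\le C\int_0^1\frac{t^{\frac1{2k}-1}\,dt}{(t+h)^{1/2}}+C\log\frac1h\\
&\le CN .
\end{align*}
Here we substituted $t=1-V$ and used the rearrangement inequality. By Lemma \ref{lem:adm}, $N$ is admissible.

Let $E=1+h$, $\ell=h^{1/(2k)}$ and $u=\theta(x/\ell)e^{i\phi/h}$, where $\theta$ is a cutoff and $\phi'=(E-V)^{1/2}$. On $\supp u$ we have $\phi'=O(h^{1/2})$ and $\phi''=O(h^{1/2}/\ell)$. Hence
\[
\|(P-E)u\|\le C\big(h^{3/2}/\ell+h^2/\ell^2\big)\|u\|\le ChN^{-1}\|u\| .
\]

It remains to locate the resonances near $1$. Fix a small $\vartheta>0$. At a resonance $z$ the two Jost solutions are proportional. They are entire in $x$, and since $V$ decays superexponentially in the sectors $|\arg(\pm x)|\le\vartheta$, their asymptotics $e^{\pm i\sqrt zx/h}$ persist there. So for small $h$ they decay along $e^{i\vartheta}\RR$, and $z$ is an $L^2$ eigenvalue of $-e^{-2i\vartheta}h^2\partial_x^2+V(e^{i\vartheta}x)$. With $t=x^{2k}\cos2k\vartheta$ and $\alpha=\tan2k\vartheta$,
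\[
\Im\big(e^{i\vartheta}(1-V(e^{i\vartheta}x))\big)=(1-e^{-t}\cos\alpha t)\sin\vartheta+e^{-t}\sin\alpha t\,\cos\vartheta\ge0 .
\]
Indeed, both terms are nonnegative if $\alpha t\le\pi$. Otherwise $e^{-t}\le e^{-\pi/\alpha}$, which is much smaller than $\sin\vartheta$. Pairing the eigenvalue equation with the eigenfunction now gives $\Im(e^{i\vartheta}(z-1))\le0$. Therefore $|z-E|\ge h\sin\vartheta$.
\end{proof}

\end{document}
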